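\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introK}{Corollary \ref{cor:K}}
\newtheorem*{introH}{Corollary \ref{cor:H}}
\newtheorem*{introA}{Corollary \ref{cor:assembly}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
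\newcommand{\sE}{\mathsf E}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lcan}{\lambda_{\mathrm{can}}}
\newcommand{\Ktop}{K^{\mathrm{top}}}

\title[Generalized homology from the filtered Fukaya category]{Recovering generalized homology from the filtered Fukaya category: the microlocal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute every finitary localizing invariant of the filtered microlocal Fukaya category (the Tamarkin category) of a stably polarized Liouville domain. Up to a shift and a twist by the polarization, the result is the homology of the domain with coefficients in the invariant of the ground ring. In particular, Blanc's topological $K$-theory of the $\bC$-linear category is the complex $K$-homology of the domain. This proves, for the microlocal model, Treumann's conjecture that the filtered wrapped Fukaya category recovers complex $K$-theory, and it answers a question of Zhang for Liouville domains. Over any field, the category also determines the graded integral homology of a stably framed domain. The comparison is made by an assembly map, defined for all open subsets of a cotangent bundle, which specializes to a map to the $K$-theory of wrapped sheaves predicted by Treumann.
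\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
The wrapped Fukaya category of a Liouville domain $W$ retains little of the topology of $W$. It is zero whenever $W$ is a subcritical Weinstein domain, and such domains realize every finite homotopy type.

String theory suggests a different picture: the charges of branes lie in complex $K$-theory, so the category of branes should know this group. Blanc \cite{Bl} attached a topological $K$-theory spectrum $\Ktop$ to any $\bC$-linear category, and a conjecture of Ganatra, recorded in \cite[\S3]{Tr}, predicts that for a compact Calabi--Yau manifold the topological $K$-theory of the Fukaya category is that of the manifold. In the exact setting, Treumann \cite{Tr} proposed that the missing information is restored by the \emph{action filtration}. He considered cotangent bundles. The expectation that the filtered wrapped Fukaya category of a general Liouville manifold recovers its complex $K$-theory is formulated by C\^ot\'e and Kartal \cite[\S1.1 and Rem.\ 4.7]{CK}.

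The evidence so far comes from symplectic cohomology. Albers--Cieliebak--Frauenfelder \cite{ACF} and Zhao \cite{Zhao} extracted the rational cohomology of $W$ from its filtered $S^1$-equivariant symplectic cohomology. C\^ot\'e and Kartal \cite{CK} showed that their completed Tate construction sees no torsion when the coefficients are an ordinary ring. They then recovered the ungraded integral homology and the complex $K$-theory, by lifting symplectic cohomology to a spectrum and taking Morava $K$-theories and $KU$ as coefficients. In that argument $K$-theory enters through the coefficients, whereas the conjecture asks for it to come out of a category defined over $\bC$.

In this paper we prove the conjecture for the microlocal model of the filtered category. We do so by computing all of its localizing invariants at once.

\subsection{A microlocal model for the filtered wrapped Fukaya category}
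To an open subset $U$ of a cotangent bundle $T^*Q$ one associates the \emph{Tamarkin category} $\cT(U)$ \cite{Ta}. It is the category of sheaves on $Q\times\bR$, localized microlocally to the part of the cotangent bundle lying over $U$. Translation along $\bR$ filters its morphisms by action, and the morphisms are computed by wrapping \cite{Kuo}. When $U$ is a domain with boundary of contact type, the Hochschild cohomology of $\cT(U)$ is the filtered symplectic cohomology of $U$ \cite{KSZ}; see \cite{LZ} for the cyclic structure. It is the usual sheaf-theoretic model for the filtered wrapped Fukaya category.

A Liouville domain $W$ need not embed in a cotangent bundle of the same dimension. However, if $W$ is stably polarized, then $W\times T^*\bR^m$ does for large $m$. We define $\cT(W)$ as the fiber of the Tamarkin category of this product over $0\in\bR^m$ (Definition \ref{def:T}). This returns Tamarkin's category when $W\subset T^*Q$. For stably framed $W$, the class considered in \cite{CK}, we show that it does not depend on the embedding.

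These categories are dualizable, and Efimov \cite{Ef} has extended $K$-theory and all other localizing invariants to dualizable categories. Zhang \cite[\S4.1]{Zh2} asked for the localizing invariants of $\cT(U)$. He computed them when $U=V\times D$, for a vector space $V$ and an open subset $D$ of its dual.

\subsection{Summary of results}
Let $k$ be a commutative ring or ring spectrum, and let $E$ be a localizing invariant of $k$-linear categories which commutes with filtered colimits. Our main result contains the following computation.

\begin{intromain}
Let $W$ be a Liouville domain of dimension $2n$ with a stable polarization $\sigma$. Then
\[
E(\cT(W))\simeq \Sigma^{-1}W^{-\sigma}\otimes E(k),
\]
where $W^{-\sigma}$ is the Thom spectrum. In particular, $E(\cT(W))\simeq\Sigma^{-n-1}\Sigma^\infty_+W\otimes E(k)$ if $W$ is stably framed. The equivalence is natural for inclusions of Liouville subdomains.
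\end{intromain}

There is no Weinstein hypothesis, and no hypothesis on the Reeb flow. The shift by one is already present when $W$ is a point. Taking $E$ to be Blanc's invariant gives the conjecture.

\begin{introK}
If $k=\bC$ and $\sigma$ is $\mathrm{spin}^c$, for instance if $W$ is stably framed, then $\Ktop_i(\cT(W))\cong KU_{i+n+1}(W)$.
\end{introK}

Other invariants recover other homology theories.

\begin{introH}
Let $W$ be stably framed. Over any field, the category $\cT(W)$ determines the graded group $H_*(W;\bZ)$. Over the sphere spectrum, $THH(\cT(W))\simeq\Sigma^{-n-1}\Sigma^\infty_+W$.
\end{introH}

Thus a category with rational coefficients detects all of the torsion in $H_*(W;\bZ)$. Compare \cite[Cor.\ 4.2]{CK}, where even integral coefficients yield only rational homology.

The equivalence in Theorem \ref{thm:main} is an instance of an \emph{assembly map}, which we define for every open subset of a cotangent bundle. For conic subsets it gives the following statement, in which no filtration appears.

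\begin{introA}
For a closed conic subset $\Lambda\subset T^*Q$ and an open subset $V\subset Q$, there is a map
\[
(T^*V,T^*V\setminus\Lambda)^{-TQ}\otimes E(k)\longrightarrow E(\Sh_\Lambda(V)),
\]
natural in $V$ and $\Lambda$. It is an equivalence if $T^*V\setminus\Lambda$ is exact symplectomorphic to a Liouville manifold.
\end{introA}

For $E=\Ktop$, this is the map whose existence is part (1) of Treumann's Conjecture (Assembly) \cite[\S3]{Tr}. It is not always an equivalence (Example \ref{ex:sharp}). In particular, Theorem \ref{thm:main} does not follow from any general locality property of Tamarkin categories.

The reason behind Theorem \ref{thm:main} is that multiplying by $\bC$, which annihilates the wrapped Fukaya category, merely shifts the localizing invariants of the filtered category. We may therefore stabilize as often as we like, and after stabilization $W$ can be compared with the cotangent bundle of an open manifold. The argument is outlined in \S\ref{sec:strategy}.

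Two limitations should be stated. First, $\cT(W)$ carries the filtration by all real numbers, and not only its coarse equivalence class as in \cite{CK}. Second, Treumann's proposal does not come with a definition of the filtered category. We prove it for $\cT(W)$, and we do not compare $\cT(W)$ with a category defined by counting holomorphic curves.

\begin{question}
Does Theorem \ref{thm:main} hold for a Floer-theoretic model of the filtered category? Can the stable polarization be replaced by grading and orientation data?
\end{question}

\begin{rk}[Sources of the method]
The categorical input is Efimov's computation for sheaves on locally compact spaces \cite{Ef}. That stabilized Liouville manifolds are flexible is a theorem of Eliashberg--Ogawa--Yoshiyasu \cite{EOY}. It guided the proof, although we use explicit formulas in place of an $h$-principle. Defining a microlocal category through an embedding of high codimension is an idea of Shende \cite{Sh}, developed in \cite{NS}; filtered categories for Weinstein manifolds are constructed in this spirit in \cite{IK}. Our assembly map is built from the phase function of the Fourier transform, which is also the tool used in \cite{Zh2}.
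\end{rk}

\section{Dualizable categories and localizing invariants}

\subsection{Reminders in category theory}
Fix an $E_\infty$-ring spectrum $k$, for instance an ordinary commutative ring. A \emph{category} is a presentable stable $k$-linear $\infty$-category, and tensor products are taken over $\Mod_k$. A functor is \emph{strongly continuous} if it has a right adjoint which preserves colimits. Dualizable categories and strongly continuous functors form an $\infty$-category $\mathrm{Cat}^{\mathrm{dual}}_k$. An \emph{exact sequence} in it is a fully faithful functor followed by the projection to its quotient.

\begin{defn}
A \emph{localizing invariant} is a functor $E$ from $\mathrm{Cat}^{\mathrm{dual}}_k$ to a presentable stable $\infty$-category, which preserves the zero object and filtered colimits, and takes exact sequences to cofiber sequences. We write $E(k)$ for $E(\Mod_k)$.
\end{defn}

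Such invariants are often called finitary. By \cite[\S4]{Ef}, every finitary localizing invariant of small categories extends uniquely to one in the above sense. On a compactly generated category, the extension is the original invariant of the compact objects.

\begin{exmp}\label{ex:invariants}
Nonconnective algebraic $K$-theory, (topological) Hochschild homology, and the universal invariant of \cite{BGT} are localizing. For $k=\bC$ so is $\Ktop$, and $\Ktop(\bC)=KU$ \cite[Thm.\ 1.1]{Bl}. If $k$ is a field, then $K(k)$ is a connective ring spectrum with $\pi_0=\bZ$. Hence $K(-)\otimes_{K(k)}H\bZ$ is a localizing invariant with value $H\bZ$ on $k$.
\end{exmp}

\subsection{Localizing invariants of the building blocks}
Write $\Sh(Y)$ for the category of sheaves of $k$-modules on a locally compact Hausdorff space $Y$. Recall that $\Sh(Y)\otimes\Sh(Y')=\Sh(Y\times Y')$.

\begin{thm}[{Efimov \cite[Thm.\ 6.11 and Prop.\ 4.21]{Ef}}]\label{thm:efimov}
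Let $\cC$ be dualizable. Then
\[
E(\cC\otimes\Sh(Y))\simeq\Gamma_c(Y;E(\cC)),
\]
naturally in $\cC$ and in open embeddings of $Y$. Moreover $E(\cC\otimes\Sh_{\tau\le0}(\bR))=0$, where $\Sh_{\tau\le 0}(\bR)$ consists of the sheaves whose microsupport contains no positive covector.
\end{thm}

The statements in \cite{Ef} are over the sphere spectrum; the form above follows by applying them to the invariant $\mathcal D\mapsto E(\cC\otimes_{\bS}\mathcal D)$. If $Y=N$ is a manifold, Atiyah duality rewrites the first one as
\begin{equation}\label{eq:manifold}
E(\cC\otimes\Sh(N))\simeq N^{-TN}\otimes E(\cC).
\end{equation}
In particular, an open embedding which is a homotopy equivalence induces an equivalence.

\begin{lem}\label{lem:interval}
The two functors $\cC\otimes\Sh([0,1])\to\cC$ given by restriction to $0$ and to $1$ induce homotopic maps on $E$.
\end{lem}

\begin{proof}
Each has kernel $\cC\otimes\Sh(J)$ for a half-open interval $J$. Since $\Gamma_c(J;E(\cC))=0$, each induces an equivalence. Both are left inverse to the pullback $\cC\to\cC\otimes\Sh([0,1])$, which is strongly continuous because $[0,1]$ is compact.
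\end{proof}

\section{The filtered microlocal category of a Liouville manifold}

\subsection{Conventions}
An embedding $j\colon(U,\lambda)\to(U',\lambda')$ of exact symplectic manifolds is \emph{exact} if $j^*\lambda'-\lambda$ is exact. Open subsets of $T^*Q$ carry the form $\lcan=p\,dq$, and $\pi\colon T^*Q\to Q$ is the projection. Liouville manifolds are completions of Liouville domains. A \emph{stable polarization} of a symplectic manifold $M^{2n}$ is a real virtual bundle $\sigma$ of rank $n$ together with a stable isomorphism $TM\cong\sigma\otimes\bC$. A \emph{stable framing} is the case $\sigma=\bR^n$.

\begin{defn}
Let $(U,\lambda)$ be an exact symplectic manifold. A \emph{contraction} of $U$ is the flow of $-Z$, where $Z$ is the Liouville vector field of a primitive $\lambda+dh$, provided that this flow exists for all positive times. An open subset is \emph{absorbing} for a flow if it is forward invariant and every trajectory enters it. We say that $U$ is \emph{of Liouville type} if some contraction has a relatively compact absorbing subset.
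\end{defn}

Liouville manifolds and interiors of Liouville domains are of Liouville type, and this class is closed under products. Every compact set is carried into an absorbing subset in finite time, so the inclusion of an absorbing subset is a homotopy equivalence.

\subsection{Review of microlocal categories}
Let $X$ be a manifold and $\Lambda\subset T^*X$ a closed conic subset. The sheaves with microsupport in $\Lambda$ form a subcategory $\Sh_\Lambda(X)\subset \Sh(X)$, which is closed under limits and colimits. For the complement $\Omega=T^*X\setminus\Lambda$, set
\[
\cS(\Omega):={}^\perp\Sh_\Lambda(X)\subset\Sh(X).
\]
This left orthogonal is equivalent to the quotient $\Sh(X)/\Sh_\Lambda(X)$. Open subsets of the cosphere bundle $S^*X$ will be identified with their cones. We use the following facts; \cite{KSZ,Zh1} treat them for our coefficients.

\begin{enumerate}[label=(S\arabic*)]
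\item\label{S1} The categories $\cS(\Omega)$ and $\Sh_\Lambda(X)=\cS(\Omega)^\perp$ form a semiorthogonal decomposition of $\Sh(X)$ whose projectors preserve colimits \cite[\S4]{Zh1}. Thus both are dualizable, and the inclusions $\cS(\Omega')\subset\cS(\Omega)\subset\Sh(X)$ for $\Omega'\subset\Omega$ are strongly continuous. If $N\subset X$ is open, extension by zero identifies $\Sh(N)$ with $\cS(T^*N)$.

\item\label{S2} The category $\cS(\bigcup\Omega_i)$ is generated by the $\cS(\Omega_i)$, since the right orthogonals agree. For an increasing sequence, \ref{S1} then shows that it is their colimit.

\item\label{S3} (K\"unneth formula \cite{Zh1}.) As subcategories of $\Sh(X\times X')$, one has $\cS(\Omega)\otimes\cS(\Omega')=\cS(\Omega\times\Omega')$.

\item\label{S4} (Quantization \cite[Thm.\ 3.7, and Prop.\ 3.2 with its proof]{GKS}.) Let $(\psi_s)_{s\in\bR}$ be a compactly supported contact isotopy of $S^*X$, with $\psi_0=\id$ and homogeneous Hamiltonian $h_s$. It is quantized by an $\Sh(\bR)$-linear autoequivalence $\Phi$ of $\Sh(X\times\bR)$, compatibly with composition of isotopies. The restriction $\Phi_s$ of $\Phi$ over $s$ is an autoequivalence of $\Sh(X)$, with $\Phi_0=\id$, which moves microsupports away from the zero section by $\psi_s$. Hence $\Phi_s\cS(B)=\cS(\psi_sB)$ for open $B\subset S^*X$. If $\widetilde F$ is pulled back from $X$, every nonzero covector $(x,\xi;s,\varsigma)$ in the microsupport of $\Phi\widetilde F$ has $\xi\neq 0$ and $\varsigma=-h_s(x,\xi)$.
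\end{enumerate}

\subsection{Tamarkin categories}
For an open subset $U\subset T^*Q$, let
\[
\Omega(U)=\{(q,t;\xi,\tau)\in T^*(Q\times\bR):\tau>0,\ (q,\xi/\tau)\in U\},\qquad \cT(U):=\cS(\Omega(U)).
\]
As a subset of the cosphere bundle, $\Omega(U)$ is $U\times\bR$ with the contact form $dt+\lcan$. The translations $T_a$ of the $t$-coordinate act on $\cT(U)$, and there are natural maps $\id\to T_a$ for $a\ge0$. The complexes $\operatorname{Hom}(F,T_aG)$ constitute the action filtration. We abbreviate
\[
\sE(U):=E(\cT(U)).
\]
This is a covariant functor on the poset of open subsets of $T^*Q$.

\begin{lem}\label{lem:basic}
There are equivalences, natural for inclusions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sE(U\times T^*\bR^m)\simeq\Sigma^{-m}\sE(U)$;
\item $\sE(U)\simeq\Sigma^{-1}E(\cS(U))$ if $U$ is conic;
\item $\sE(T^*N)\simeq\Sigma^{-1}N^{-TN}\otimes E(k)$ if $N\subset Q$ is open.
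\end{enumerate}
\end{lem}

\begin{proof}
We have $\Omega(U\times T^*\bR^m)=\Omega(U)\times T^*\bR^m$, so (i) follows from \ref{S3} and \eqref{eq:manifold}. If $U$ is conic, then $\Omega(U)=U\times\{\tau>0\}$. By \ref{S1} and \ref{S3} there is an exact sequence
\[
\cT(U)\to\cS(U)\otimes\Sh(\bR)\to\cS(U)\otimes\Sh_{\tau\le0}(\bR),
\]
and Theorem \ref{thm:efimov} gives (ii). Finally (iii) follows from (ii) and \eqref{eq:manifold}.
\end{proof}

\subsection{Presentations}

\begin{defn}\label{def:T}
A \emph{presentation} of an exact symplectic manifold $M$ is an exact open embedding $j\colon M\times T^*\bR^m\to T^*Q$, for some $m\ge0$ and some manifold $Q$. It induces the stable polarization $\sigma=j^*TQ|_{M}-\bR^m$. For $U\subset M$ open, set
\[
\cT_j(U):=\cT\big(j(U\times T^*\bR^m)\big)\big/\cT\big(j(U\times T^*(\bR^m\setminus 0))\big).
\]
For a Liouville domain $W$, we choose a presentation $j$ of its completion and write $\cT(W):=\cT_j(\operatorname{int}W)$.
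\end{defn}

If $m=0$, this is the Tamarkin category of $j(U)$. A presentation can be \emph{stabilized} by taking its product with the identity of $T^*\bR$.

\begin{lem}\label{lem:stabilize}
Stabilizing $j$ does not change $\cT_j(U)$.
\end{lem}

\begin{proof}
The set $\bR^{m+1}\setminus0$ is the union of $(\bR^m\setminus0)\times\bR$ and $\bR^m\times(\bR\setminus0)$. By \ref{S2} and \ref{S3}, the new category is the tensor product of $\cT_j(U)$ with $\Sh(\bR)/\Sh(\bR\setminus0)\simeq\Mod_k$.
\end{proof}

The next proposition is proved in \S\ref{sec:presentations}.

\begin{prop}\label{prop:presentations}
Let $M$ be a Liouville manifold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every stable polarization of $M$ is induced by a presentation. Every stable framing is induced by a presentation with $Q$ a Euclidean space.
\item If two presentations $j_0,j_1$ with Euclidean $Q$ induce homotopic stable framings, then $\cT_{j_0}(U)\simeq\cT_{j_1}(U)$ as $k$-linear categories, for every open $U\subset M$.
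\end{enumerate}
\end{prop}

For a general polarization we regard the presentation as part of the data. Our results hold for every choice.

\section{The assembly map and the localizing invariants of $\cT(W)$}

\subsection{The main theorem and its applications}

\begin{thm}\label{thm:main}
Let $M$ be an exact symplectic manifold with a presentation $j$, inducing the stable polarization $\sigma$. Let $E$ be a localizing invariant. There is a map
\[
\alpha_U\colon\Sigma^{-1}U^{-\sigma}\otimes E(k)\longrightarrow E(\cT_j(U)),
\]
natural in the open subset $U\subset M$, which is an equivalence whenever $U$ is of Liouville type.
\end{thm}

By Proposition \ref{prop:presentations}(i), this applies to every stably polarized Liouville manifold and to the interiors of its Liouville subdomains. We record the consequences first. In the next two statements, $W$ is a stably polarized Liouville domain of dimension $2n$.

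\begin{cor}\label{cor:K}
If $k=\bC$, then $\Ktop(\cT(W))\simeq\Sigma^{-1}W^{-\sigma}\otimes KU$. If $\sigma$ is $\mathrm{spin}^c$, then $\Ktop_i(\cT(W))\cong KU_{i+n+1}(W)$.
\end{cor}

\begin{proof}
Take $E=\Ktop$ and use the Thom isomorphism.
\end{proof}

\begin{cor}\label{cor:H}
If $k$ is a field and $\sigma$ is orientable, then
\[
\pi_i\big(K(\cT(W))\otimes_{K(k)}H\bZ\big)\cong H_{i+n+1}(W;\bZ).
\]
If $k=\bS$, then $THH(\cT(W))\simeq\Sigma^{-1}W^{-\sigma}$.
\end{cor}

\begin{proof}
Use the last invariant of Example \ref{ex:invariants}, and the identity $THH(\bS)=\bS$.
\end{proof}

For $B\subset A$, we write $(A,B)^\xi$ for the cofiber of the map of Thom spectra $B^\xi\to A^\xi$.

\begin{cor}\label{cor:assembly}
Let $\Lambda\subset T^*Q$ be closed and conic, and let $V\subset Q$ be open. There is a map
\begin{equation}\label{eq:treumann}
(T^*V,T^*V\setminus\Lambda)^{-TQ}\otimes E(k)\longrightarrow E(\Sh_\Lambda(V)),
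\end{equation}
natural for enlarging $V$ and shrinking $\Lambda$. It is an equivalence if $T^*V\setminus\Lambda$ is of Liouville type.
\end{cor}

\begin{proof}
Take $M=T^*Q$ and $j=\id$. By Lemma \ref{lem:basic}(ii), for conic $U$ the suspension of $\alpha_U$ is a natural map $U^{-TQ}\otimes E(k)\to E(\cS(U))$. Apply this to $T^*V\setminus\Lambda\subset T^*V$, and take cofibers using the exact sequence
\[
\cS(T^*V\setminus\Lambda)\to\Sh(V)\to\Sh_\Lambda(V).
\]
The map $\alpha_{T^*V}$ is always an equivalence (see the end of \S\ref{sec:construct}). So \eqref{eq:treumann} is an equivalence if and only if $\alpha_{T^*V\setminus\Lambda}$ is.
\end{proof}

If $\Lambda$ is a subanalytic Lagrangian, then $\Sh_\Lambda(V)$ is compactly generated by Nadler's wrapped sheaves $\Sh^w_\Lambda(V)$ \cite{Na}, which model partially wrapped Fukaya categories \cite{GPS}. For $Q$ a $\mathrm{spin}^c$ manifold of dimension $d$ and $E=\Ktop$, the map \eqref{eq:treumann} reads
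\[
\Sigma^{-d}KU[T^*V,T^*V\setminus\Lambda]\longrightarrow\Ktop(\Sh^w_\Lambda(V)),
\]
as predicted in \cite[\S3]{Tr}.

\begin{exmp}\label{ex:sharp}
Let $k$ be a field, $Q=V=S^1$, and let $\Lambda$ be the zero section. Then $\Sh_\Lambda(Q)$ is the category of $k[z^{\pm1}]$-modules, that is, of modules over the unfiltered wrapped Fukaya category of $T^*S^1$. Its Hochschild homology is infinite-dimensional, so \eqref{eq:treumann} is not an equivalence for $E=HH$. Hence $\alpha_U$ is not an equivalence for $U=T^*S^1\setminus S^1$.
\end{exmp}

\subsection{The strategy for the proof of Theorem \ref{thm:main}}\label{sec:strategy}
Call an inclusion $U_1\subset U_2$ of open subsets of a cotangent bundle an \emph{$\sE$-equivalence} if $\sE(U_1)\to\sE(U_2)$ is an equivalence. By Lemma \ref{lem:basic}(i), this property can be tested after multiplying by $T^*\bR^l$. The only other tool we need is the following, which is proved in \S\ref{sec:contraction}.

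\begin{prop}\label{prop:contraction}
Let $U_1\subset U_2$ be open subsets of a cotangent bundle. If $U_1$ is absorbing for a contraction of $U_2$, then the inclusion is an $\sE$-equivalence.
\end{prop}

The essential case of the theorem is that of an open set $U\subset T^*Q$. We shall construct a manifold $N_U\simeq U$ and an open set $\Theta_U$ with inclusions
\[
T^*N_U\supset\Theta_U\subset U\times T^*\bR^m.
\]
The left one is always an $\sE$-equivalence, and this defines $\alpha_U$.

When $U$ is of Liouville type, $U\times T^*\bR^m$ contracts into a thin tube around a \emph{symplectic} submanifold of $\Theta_U$. On the other hand, $T^*N_U$ contracts towards an \emph{isotropic} submanifold. After a second stabilization, the isotropic submanifold can be placed inside the tube, and the two contractions together show that the right inclusion is an $\sE$-equivalence.

\subsection{Constructing the assembly map}\label{sec:construct}
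Let $P$ be a manifold, $g\colon P\to\bR$ a smooth function and $A\subset T^*P$ an open set. Suppose that $N\subset P$ is open and that $dg_z\in A$ for all $z\in N$. Define
\[
\St(A,g,N):=\{\zeta\in T^*_zP:\ z\in N,\text{ and the segment from }dg_z\text{ to }\zeta\text{ lies in }A\}.
\]
This is an open subset of $A\cap T^*N$.

\begin{lem}\label{lem:star}
The inclusion $\St(A,g,N)\subset T^*N$ is an $\sE$-equivalence.
\end{lem}

\begin{proof}
The primitive $\lcan-\pi^*dg$ defines the contraction $\zeta\mapsto dg_z+e^{-s}(\zeta-dg_z)$ of $T^*N$, for which $\St(A,g,N)$ is absorbing. Apply Proposition \ref{prop:contraction}.
\end{proof}

Now fix $Q$ and an embedding $\iota\colon Q\to\bR^m$. We write points of $T^*(Q\times\bR^m)$ as $(x;y,\eta)$, where $x\in T^*Q$, $y\in\bR^m$, and $\eta$ is dual to $y$. Consider
\[
f\colon Q\times\bR^m\to\bR,\quad f(q,y)=\langle\iota(q),y\rangle,
\qquad
r\colon Q\times\bR^m\to T^*Q,\quad r(q,y)=\langle d\iota_q(-),y\rangle .
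\]
Then $df_{(q,y)}=(r(q,y);y,\iota(q))$. The map $r$ is a surjection of vector bundles over $Q$. Choosing a splitting, we obtain a smooth map $\epsilon\colon T^*Q\to\bR^m$ such that
\[
r(\pi(x),\epsilon(x))=x .
\]
The splitting makes $r$ a vector bundle over $T^*Q$, with zero section $x\mapsto(\pi(x),\epsilon(x))$.

For $U\subset T^*Q$ open, set
\[
N_U:=r^{-1}(U),\qquad \Theta_U:=\St(U\times T^*\bR^m,f,N_U).
\]
Explicitly, $(x;y,\eta)\in\Theta_U$ if and only if $U$ contains the segment from $r(\pi(x),y)$ to $x$ in the cotangent fiber. In particular
\begin{equation}\label{eq:graph}
(x;\epsilon(x),0)\in\Theta_U\qquad\text{for all }x\in U.
\end{equation}
Both $N_U$ and $\Theta_U$ increase with $U$. Since $r\colon N_U\to U$ is a homotopy equivalence and $TN_U=TQ\oplus\bR^m$, Lemmas \ref{lem:basic} and \ref{lem:star} give natural maps
\begin{equation}\label{eq:zigzag}
\Sigma^{-m-1}U^{-TQ}\otimes E(k)\simeq\sE(T^*N_U)\xleftarrow{\ \simeq\ }\sE(\Theta_U)\longrightarrow\sE(U\times T^*\bR^m)\simeq\Sigma^{-m}\sE(U).
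\end{equation}
We define $\alpha_U$ as the $m$-fold suspension of the composite. If $U=T^*V$ with $V\subset Q$ open, then $\Theta_U=U\times T^*\bR^m$, so $\alpha_U$ is an equivalence.

\subsection{Open sets of Liouville type}

\begin{prop}\label{prop:key}
If $U\subset T^*Q$ is of Liouville type, then $\Theta_U\subset U\times T^*\bR^m$ is an $\sE$-equivalence.
\end{prop}

\begin{proof}
Fix a contraction of $U$ and a relatively compact absorbing subset $U_0$.

\emph{Step 1: the symplectic tube.} Let $\tilde\epsilon\colon U\to\bR^m$ be compactly supported and equal to $\epsilon$ on $\overline{U_0}$. Consider the Hamiltonian
\[
H(x;y,\eta)=\langle\eta,\tilde\epsilon(x)\rangle
\]
on $U\times T^*\bR^m$, with the sign convention for which $\dot y=\partial H/\partial\eta$. Its flow is complete: $\eta$ is conserved, $x$ follows a compactly supported vector field, and $y$ moves with bounded speed. The time-one map $\Psi$ is therefore an exact symplectomorphism of $U\times T^*\bR^m$. Along $\{\eta=0\}$ the point $x$ does not move, so
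\[
\Psi(x;0,0)=(x;\epsilon(x),0)\qquad\text{for }x\in\overline{U_0}.
\]
By \eqref{eq:graph} and compactness, there is an open ball $B\subset T^*\bR^m$ about the origin with
\[
A:=\Psi(U_0\times B)\subset\Theta_U.
\]
Take the product of the contraction of $U$ with the radial contraction of $T^*\bR^m$, and conjugate it by $\Psi$. The result is a contraction of $U\times T^*\bR^m$ for which $A$ is absorbing. By Proposition \ref{prop:contraction},
\begin{equation}\label{eq:step1}
A\subset U\times T^*\bR^m\quad\text{is an $\sE$-equivalence.}
\end{equation}

\emph{Step 2: an isotropic section in the stabilized tube.} Choose an immersion $\kappa\colon T^*Q\to\bR^l$. Since $d\kappa$ is injective, there is a smooth map $\theta\colon T^*Q\to\bR^l$ with $\langle\theta,d\kappa\rangle=-\lcan$. On $Q\times\bR^m\times\bR^l$ define
\[
g(q,y,v):=\langle\theta(x),v-\kappa(x)\rangle,\qquad\text{where }x=r(q,y).
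\]
At a point with $v=\kappa(x)$ we have
\[
dg=\langle\theta(x),dv\rangle-r^*\langle\theta,d\kappa\rangle=\langle\theta(x),dv\rangle+r^*\lcan .
\]
Because $r$ covers the identity of $Q$, the covector $r^*\lcan$ has $Q$-component $x$ and $\bR^m$-component zero. So along the section
\[
e(x):=(\pi(x),\epsilon(x),\kappa(x))
\]
of the vector bundle $Q\times\bR^m\times\bR^l\to T^*Q$, we get
\[
dg_{e(x)}=\big(x;\ \epsilon(x),0;\ \kappa(x),\theta(x)\big).
\]
For $x\in U_0$, this point lies in $A\times T^*\bR^l$. Hence there is an open disc bundle $N'$ over $U_0$, centered on $e(U_0)$, such that $dg(N')\subset A\times T^*\bR^l$. The inclusion $N'\subset N_U\times\bR^l$ is a homotopy equivalence, because $U_0\subset U$ is. Set
\[
S:=\St(A\times T^*\bR^l,g,N').
\]

\emph{Step 3: comparison.} We have inclusions
\[
S\xrightarrow{\ a\ }A\times T^*\bR^l\xrightarrow{\ b\ }\Theta_U\times T^*\bR^l\xrightarrow{\ c\ }U\times T^*\bR^m\times T^*\bR^l.
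\]
The composite $cb$ is an $\sE$-equivalence by \eqref{eq:step1}. To treat $ba$, consider the square of inclusions
\[
\begin{array}{ccc}
S&\xrightarrow{\ ba\ }&\Theta_U\times T^*\bR^l\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
T^*N'&\longrightarrow&T^*(N_U\times\bR^l).
\end{array}
\]
The vertical maps are $\sE$-equivalences by Lemma \ref{lem:star}, and the bottom map is one by Lemma \ref{lem:basic}(iii). Hence so is $ba$.

It follows that $\sE(b)$ has both a left and a right inverse, so $b$ is an $\sE$-equivalence. Therefore $c$ is an $\sE$-equivalence, and Lemma \ref{lem:basic}(i) removes the factor $T^*\bR^l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For open subsets of $T^*Q$, the theorem follows from \eqref{eq:zigzag} and Proposition \ref{prop:key}. For a general presentation $j\colon M\times T^*\bR^m\to T^*Q$, apply this case to
\[
U'=j\big(U\times T^*(\bR^m\setminus0)\big)\ \subset\ U''=j(U\times T^*\bR^m).
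\]
The cofiber of $\sE(U')\to\sE(U'')$ is $E(\cT_j(U))$. Since $j^*TQ$ is isomorphic to the pullback of $\sigma+\bR^m$ from $M$, we have, naturally in $U$,
\[
(U'',U')^{-TQ}\simeq U^{-\sigma-\bR^m}\otimes\operatorname{cofib}\big(\Sigma^\infty_+(\bR^m\setminus0)\to\Sigma^\infty_+\bR^m\big)\simeq U^{-\sigma}.
\]
Define $\alpha_U$ as the map induced on cofibers by $\alpha_{U'}$ and $\alpha_{U''}$. For $m\geq 1$, both $T^*\bR^m$ and $T^*(\bR^m\setminus0)\cong T^*S^{m-1}\times T^*\bR$ are of Liouville type. So if $U$ is of Liouville type, then $U'$ and $U''$ are too, and $\alpha_U$ is an equivalence.
\end{proof}

\section{Invariance under contractions}\label{sec:contraction}
In this section we prove Proposition \ref{prop:contraction}. A contraction rescales the action filtration, so it does not act on $\cT(U)$ by filtered functors. It does lift to a contact flow, and so acts by $k$-linear functors, which is all that $E$ requires. For $B\subset S^*X$ open, we abbreviate $E(B):=E(\cS(B))$.

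\begin{lem}\label{lem:slices}
Let $Y$ be $\bR$ or $[0,1]$. A sheaf on $X\times Y$ lies in $\cS(B)\otimes\Sh(Y)$ if and only if its restriction to each slice $X\times\{s\}$ lies in $\cS(B)$.
\end{lem}

\begin{proof}
Let $L$ be the projector of $\Sh(X)$ onto $\cS(B)^\perp$. By \ref{S1}, the semiorthogonal decomposition can be tensored with $\Sh(Y)$, so $\cS(B)\otimes\Sh(Y)$ is the kernel of $L\otimes\id$. This functor commutes with restriction to slices. A sheaf on $X\times Y$ vanishes if its stalks do, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:isotopy}
Let $B,B'\subset S^*X$ be open, and let $\psi_s$ be a compactly supported contact isotopy such that $\psi_s(B)\subset B'$ for $s\in[0,1]$. Then the inclusion $\cS(B)\to\cS(B')$ and the functor $\Phi_1\colon\cS(B)\to\cS(B')$ induce homotopic maps on $E$.
\end{lem}

\begin{proof}
The autoequivalence $\Phi$ of \ref{S4} is $\Sh(\bR)$-linear, so it restricts to an autoequivalence of $\Sh(X\times[0,1])$. Consider the composite
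\[
\Xi\colon\cS(B)\subset\Sh(X)\xrightarrow{\text{pullback}}\Sh(X\times[0,1])\xrightarrow{\ \Phi\ }\Sh(X\times[0,1]).
\]
Each of these functors is strongly continuous. The slice of $\Xi F$ at $s$ is $\Phi_sF\in\cS(\psi_sB)\subset\cS(B')$. By Lemma \ref{lem:slices}, $\Xi$ factors through the full subcategory $\cS(B')\otimes\Sh([0,1])$.

The factored functor is strongly continuous, since its right adjoint is the restriction of the right adjoint of $\Xi$. Its composites with restriction to $0$ and to $1$ are the two functors in the statement. Now apply Lemma \ref{lem:interval}.
\end{proof}

\begin{lem}\label{lem:contact}
Let $A\subset B$ be open subsets of $S^*X$. Suppose that $B$ carries a contact vector field whose flow $\phi_s$ exists for all $s\ge0$, and for which $A$ is absorbing. Then $E(A)\to E(B)$ is an equivalence.
\end{lem}

\begin{proof}
We can choose, inductively, exhaustions of $A$ and $B$ by relatively compact open subsets $A_i\subset B_i$, and times $s_i>0$, such that
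\[
\phi_{s_i}(B_i)\subset A_{i+1},\qquad \phi_s(A_i)\subset A_{i+1},\qquad\phi_s(B_i)\subset B_{i+1}\qquad(0\le s\le s_i).
\]
Denote the maps induced by inclusions by
\[
u_i\colon E(A_i)\to E(B_i),\qquad a_i\colon E(A_i)\to E(A_{i+1}),\qquad b_i\colon E(B_i)\to E(B_{i+1}).
\]
Cutting off the contact Hamiltonian gives a compactly supported isotopy of $S^*X$ which agrees with $\phi_s$ on $B_i$ for $0\le s\le s_i$. Its quantization at time $s_i$ induces a map $w_i\colon E(B_i)\to E(A_{i+1})$. By Lemma \ref{lem:isotopy},
\[
w_iu_i\simeq a_i,\qquad u_{i+1}w_i\simeq b_i.
\]

Let $C_i$ be the cofiber of $u_i$. The first relation shows that the composite
\[
C_i\to\Sigma E(A_i)\to\Sigma E(A_{i+1})
\]
is null, so $C_i\to C_{i+1}$ lifts to $E(B_{i+1})$. The second shows that the composite
\[
E(B_{i+1})\to E(B_{i+2})\to C_{i+2}
\]
is null. Thus $C_i\to C_{i+2}$ is null for every $i$, and $\operatorname{colim}C_i=0$. By \ref{S2}, this colimit is the cofiber of $E(A)\to E(B)$.
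\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contraction}]
Let $\lambda=\lcan+dh$ be the primitive on $U_2$ which defines the contraction, and let $Z$ be its Liouville vector field. In the coordinate $t'=t-h$, the contact form on $\Omega(U_2)=U_2\times\bR$ is $dt'+\lambda$. The vector field $-Z-t'\partial_{t'}$ rescales this form, so it is contact. Its flow exists for all positive times, and $\Omega(U_1)=U_1\times\bR$ is absorbing. Apply Lemma \ref{lem:contact}.
\end{proof}

\section{Existence and uniqueness of presentations}\label{sec:presentations}
It remains to prove Proposition \ref{prop:presentations}. Recall that the velocity of an isotopy of exact embeddings of codimension zero is a Hamiltonian vector field. On a compact subset, such an isotopy is therefore induced by a compactly supported ambient Hamiltonian isotopy. We begin with a version of the extension after restriction principle of Ekeland and Hofer \cite{EH}.

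\begin{lem}\label{lem:extend}
Let $V$ be the completion of a Liouville domain $D$, and let $i$ be an exact open embedding of a neighborhood of $D$ into $T^*Q$. Then $i|_D$ extends to an exact open embedding $V\to T^*Q$. Any two such extensions are isotopic through exact open embeddings.
\end{lem}

\begin{proof}
Let $\phi^s$ be the Liouville flow of $V$, let $D_s=\phi^s(D)$, and let $\mu_s$ be multiplication by $e^s$ in the fibers of $T^*Q$. For $s\ge0$, the map $i_s=\mu_s\circ i\circ\phi^{-s}$ is an exact embedding of a neighborhood of $D_s$. Its velocity is generated by a Hamiltonian defined near $i_s(D_s)$. Cut this off outside a smaller neighborhood of $i_s(D_s)$, and let $\chi_s$ be the resulting isotopy of $T^*Q$.

For $x\in D_a$, the point $\chi_s^{-1}i_s(x)$ is independent of $s\ge a$. Call it $j(x)$. On each $D_a$, the map $j$ equals the exact embedding $\chi_a^{-1}i_a$. Hence $j$ is an exact open embedding of $V$ which extends $i|_D$.

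If $j'$ is another extension, the embeddings $\chi_s^{-1}\mu_sj'\phi^{-s}$ of $V$ start at $j'$ and agree with $j$ on $D_s$. This family is eventually constant on every compact set. Reparametrizing $[0,\infty)$ as $[0,1)$ gives a smooth isotopy from $j'$ to $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:presentations}\textup{(i)}]
Choose a closed embedding of $M$ in a manifold $Q$ of large dimension, with a stable isomorphism $TQ|_M\cong\sigma$. In the framed case, take $Q$ to be a Euclidean space. In general, take the total space of a vector bundle over $M$ which is stably isomorphic to $\sigma-TM$.

Extend the Liouville form $\lambda$ of $M$ to a one-form on $Q$. The graph of this form over $M$ is an embedding $M\to T^*Q$ which pulls $\lcan$ back to $\lambda$. Its symplectic normal bundle $\nu$ satisfies $TM\oplus\nu\cong TQ|_M\otimes\bC$, so the polarization stably trivializes $\nu$. As the rank $m$ of $\nu$ is large, this stable trivialization comes from an actual one.

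Let $W$ be a Liouville domain with completion $M$. The symplectic neighborhood theorem gives a symplectic open embedding into $T^*Q$ of a tubular neighborhood of $W\times0$ in $V=M\times\bC^m$. It is exact, because it is exact along $M$. Give $\bC^m$ the radial Liouville form. The neighborhood then contains the core of $V$, and hence a Liouville domain $D$ with completion $V$, which we may take to contain $W\times 0$. Lemma \ref{lem:extend} provides the presentation.
\end{proof}

For uniqueness, we need to know that quantization is local.

\begin{lem}\label{lem:local}
Let $\psi_s$ be a compactly supported contact isotopy which is the identity on an open set $B\subset S^*X$ for all $s$. Then the restriction of $\Phi_1$ to $\cS(B)$ is isomorphic to the identity.
\end{lem}

\begin{proof}
Let $F\in\cS(B)$, and let $\widetilde F$ be its pullback to $X\times\bR$. By Lemma \ref{lem:slices}, $\Phi\widetilde F$ lies in $\cS(B)\otimes\Sh(\bR)$. The Hamiltonian of $\psi_s$ vanishes on $B$. So by \ref{S4}, the microsupport of $\Phi\widetilde F$ misses $B\times\dot T^*\bR$, where $\dot T^*\bR$ is the complement of the zero section. By \ref{S3}, $\Phi\widetilde F$ is right orthogonal to $\cS(B)\otimes\cS(\dot T^*\bR)$.

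Now $\cS(\dot T^*\bR)^\perp$ consists of the constant sheaves on $\bR$. Tensoring this semiorthogonal decomposition with $\cS(B)$, we conclude that $F\mapsto\Phi\widetilde F$ factors through the fully faithful pullback functor $\cS(B)\to\cS(B)\otimes\Sh(\bR)$. Its restrictions to $s=0$ and $s=1$ are therefore isomorphic functors.
\end{proof}

\begin{lem}\label{lem:isotopic}
Let $j_s\colon V\to T^*Q$, for $s\in[0,1]$, be an isotopy of exact open embeddings. There is an equivalence $\cT(j_0V)\simeq\cT(j_1V)$ which takes $\cT(j_0V')$ onto $\cT(j_1V')$ for every open $V'\subset V$.
\end{lem}

\begin{proof}
Write $j_s^*\lcan=\lambda+dh_s$. Then $\tilde\jmath_s(x,t)=(j_s(x),t-h_s(x))$ is an isotopy of contact embeddings of $V\times\bR$ into $S^*(Q\times\bR)$. Exhaust $V\times\bR$ by relatively compact open sets $B_i$, and choose compactly supported contact isotopies $\psi^i_s$ with $\psi^i_s\tilde\jmath_0=\tilde\jmath_s$ on $B_i$. Their quantizations give equivalences $\cS(\tilde\jmath_0B_i)\simeq\cS(\tilde\jmath_1B_i)$, which respect the subcategories attached to open subsets of $B_i$.

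The isotopy $(\psi^i_s)^{-1}\psi^{i+1}_s$ is the identity on $\tilde\jmath_0B_i$. By Lemma \ref{lem:local}, the equivalence for $i+1$ thus extends the one for $i$. Pass to the colimit using \ref{S2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:presentations}\textup{(ii)}]
By Lemmas \ref{lem:stabilize} and \ref{lem:isotopic}, it suffices to show that $j_0$ and $j_1$ become isotopic after stabilization. We may assume that they have the same target $\bC^N$. Let $f_0,f_1$ be their restrictions to $M\times0$, and stabilize $N$ more times.

The maps $(\cos\vartheta\cdot f_0,\ \sin\vartheta\cdot f_1)\colon M\to\bC^{2N}$ are exact symplectic embeddings, as one sees using the radial Liouville form. They join $(f_0,0)$ to $(0,f_1)$, and a path of unitary matrices joins $(0,f_1)$ to $(f_1,0)$. Transport along this path the trivialization of the normal bundle given by $j_0$. The result differs from the trivialization given by $j_1$ by a map from $M$ to the symplectic group. This map is stably null-homotopic, because the two stable framings agree. After stabilizing further, it is null-homotopic.

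The symplectic neighborhood theorem with parameters now shows that $j_0$ and $j_1$ are isotopic through exact embeddings on a neighborhood of $W\times0$. Choose a Liouville domain $D$ in this neighborhood, as in the proof of (i). After an ambient Hamiltonian isotopy, $j_0$ and $j_1$ agree near $D$, and Lemma \ref{lem:extend} shows that they are isotopic.
\end{proof}

\end{document}
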